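\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Lemma}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The dimension of the set of bases which admit countably many expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $q\in(1,2)$ consider expansions $x=\sum_{j\ge1}c_jq^{-j}$ with digits $c_j\in\{0,1\}$. Let $U_q$ be the set of $x$ with a unique expansion, and let $\B_m$ be the set of bases in which some $x$ has exactly $m$ expansions. We prove that
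$$
\dim(\B_{\aleph_0}\cap J)=\lim_{m\to\infty}\dim(\B_m\cap J)=\sup_{q\in J}\dim_HU_q
$$
for every interval $J=(1,t)$ and every interval $J$ above the tribonacci number. This holds for both Hausdorff and packing dimension. The bases in which all the cardinalities $1,2,\dots,\aleph_0$ occur satisfy the same formula. The upper bound comes from a theorem on numbers with many expansions whose tails lie in a given binary subshift.
\end{abstract}

\section{Introduction}

Let $q\in(1,2)$. For a finite or infinite sequence $c=(c_j)$ of zeros and ones put
$$
\Pi_q(c)=\sum_{j\ge1}c_jq^{-j}.
$$
The \emph{$q$-expansions} of $x$ are the elements of the compact set $\Sigma_q(x)=\{c\in\{0,1\}^\N:\Pi_q(c)=x\}$. We write $U_q$ for the set of $x$ with $\#\Sigma_q(x)=1$. For $m\in\N\cup\{\aleph_0\}$ define
$$
\B_m=\{q\in(1,2):\#\Sigma_q(x)=m\text{ for some }x\},\qquad
\B_{\ge m}=\bigcup_{m\le k\le\aleph_0}\B_k,\qquad
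\B_\infty=\bigcap_{1\le k\le\aleph_0}\B_k .
$$
Let $G=\frac{1+\sqrt5}2$, let $q_{KL}\approx1.78723$ be the Komornik--Loreti constant, and let $T\approx1.83929$ be the real root of $x^3=x^2+x+1$. Here is a summary of earlier work on these sets.
\begin{itemize}
\item $\B_{\ge2}\subset[G,2)$ \cite{EJK} and $\min\B_{\aleph_0}=G$ \cite{EHJ}. The next three elements of $\B_{\aleph_0}$ are approximately $1.64541$ \cite{Baker}, $1.65462$ and $1.68042$ \cite{ZWLB}.
\item $\B_{\aleph_0}$ has the cardinality of the continuum \cite{EJ}, but its elements below $q_{KL}$ are algebraic \cite{Sidorov}.
\item $[T,2)\subset\B_2$, and for finite $m$ the set $\B_m$ contains an interval $(2-\gamma_m,2)$ \cite{Sidorov}. Explicit intervals in $\B_m$ are given in \cite{BB}.
\item $T\in\B_\infty$ \cite{Sidorov}, and $\min\B_\infty\approx1.75488$ \cite{BS}.
\item The local Hausdorff dimension of $\B_2$ at $q$ is at most $2\dim_HU_q$ \cite{KK}.
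\end{itemize}

The smallest elements of $\B_{\aleph_0}$ were found by listing all unique expansions and solving the resulting equations for $q$. Above $q_{KL}$ there is no such list, and the basic problem is to find out how large $\B_{\aleph_0}$ is. Sidorov \cite{Sidorov} asked, for instance, whether it contains an interval, as each $\B_m$ with $m$ finite does. We determine its dimension. For an interval $J\subset(1,2)$ put
$$
D(J)=\sup_{q\in J}\dim_HU_q .
$$

\begin{theorem}\label{main}
Let $\dim$ denote either Hausdorff or packing dimension. Every interval $J\subset(1,2)$ satisfies $\lim_{m\to\infty}\dim(\B_{\ge m}\cap J)\le D(J)$. If $J=(1,t)$ with $1<t\le2$, or if $J$ is a nondegenerate subinterval of $[T,2)$, then
$$
\dim(\B_{\aleph_0}\cap J)=\dim(\B_\infty\cap J)=\lim_{m\to\infty}\dim(\B_m\cap J)=D(J).
$$
\end{theorem}

For $J=(1,t)$, the number $D(J)$ is also the Hausdorff dimension of the set of bases in $J$ in which $1$ has a unique expansion \cite{KLLV}.

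The upper bound is a case of a more general statement. Let $\sigma$ be the left shift. A \emph{subshift} is a nonempty closed set $X\subset\{0,1\}^\N$ with $\sigma X\subset X$. Its set of words of length $n$ is $L_n(X)$, and its entropy is $h(X)=\lim\frac1n\log\#L_n(X)$. All logarithms are to base $2$. Let $E_m(X)$ be the set of $q\in[G,2)$ for which some number has at least $m$ different $q$-expansions in $\bigcup_{j\ge0}\sigma^{-j}X$.

\begin{theorem}\label{general}
For every subshift $X$ and every $\eps>0$ there is $m\in\N$ such that
$$
\dim_P\big(E_m(X)\cap[a,2)\big)\le\frac{h(X)+\eps}{\log a}\qquad\text{for all }a\in[G,2).
$$
\end{theorem}

Counting pairs of sequences gives the bound $2h(X)/\log a$, which says nothing once $\Pi_a(X)$ has dimension at least $\frac12$. Theorem \ref{general} removes the factor $2$.

A closed subset of $\{0,1\}^\N$ is either countable or of cardinality $2^{\aleph_0}$. Hence Theorem \ref{main} and the properties of $\dim_HU_q$ in Lemma \ref{A} below give the following.

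\begin{corollary}
(i) The set $\B_{\aleph_0}$ has Hausdorff dimension $1$ and is dense in $[T,2)$. It has Lebesgue measure zero, and so contains no interval.

\noindent(ii) $\dim_H(\B_{\aleph_0}\cap(1,t))>0$ if and only if $t>q_{KL}$.

\noindent(iii) For each $t<2$ there is $m$ such that, for all $q\in(1,t)$ outside a set of packing dimension less than $1$, every number has either fewer than $m$ or exactly $2^{\aleph_0}$ $q$-expansions.
\end{corollary}

Section 2 states the results that we quote and proves a counting result, which rests on Shmerkin's inverse theorem \cite{Shmerkin}. Theorem \ref{general} is proved in Section 3. In Section 4 we construct large subsets of $\B_\infty$ and deduce Theorem \ref{main}.

\section{Preliminaries}

Let $X_q$ be the closure of the set of unique $q$-expansions. This is a subshift, and we write $h(q)=h(X_q)$.

\begin{quoted}[\cite{GS,KKL,AK}]\label{A}
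The sets $X_q$ increase with $q$, the function $h(q)$ is continuous, and $\dim_HU_q=h(q)/\log q$. This dimension is $0$ for $q\le q_{KL}$, lies in $(0,1)$ for $q_{KL}<q<2$, and tends to $1$ as $q\to2$. The set $\{q:1\in U_q\}$ has Lebesgue measure zero.
\end{quoted}

\begin{quoted}[\cite{PS}]\label{B}
A nonzero power series with coefficients in $\{-1,0,1\}$ has no multiple zero in $[\frac12,2^{-2/3}]$. In particular it has none at $1/q$ for $q\in[G,2)$.
\end{quoted}

\begin{quoted}[{\cite[proof of Lemma 4.1]{Sidorov}}]\label{C}
For every $q\in(T,2)$ there are sequences $a,b$, containing neither $0111$ nor $1000$, with $\Pi_q(a)-\Pi_q(b)=1$. All sequences avoiding these two words are unique $q$-expansions.
\end{quoted}

For a finitely supported measure $\mu$ we write $\|\mu\|_p^p=\sum_x\mu(x)^p$.

\begin{quoted}[{\cite[Theorem 1.2]{Shmerkin}}]\label{D}
Let $k\in\N$, $p>1$ and $\delta>0$. For every large $L\in\N$ there is $\eps_0>0$ such that the following holds for all large $S\in\N$. Let $\mu,\nu$ be probability measures on $2^{-SL}\mathbb Z^k\cap[0,1)^k$ with $\|\mu*\nu\|_p\ge2^{-\eps_0SL}\|\mu\|_p$. Then there are sets $A\subset\operatorname{supp}\mu$, $B\subset\operatorname{supp}\nu$ and integers $R_s\ge1$, $0\le k_s\le k$ $(0\le s<S)$ with the following properties, where an $s$-cube is a dyadic cube of side $2^{-sL}$.
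\begin{itemize}
\item[(i)] $\|\mu|_A\|_p\ge2^{-\delta SL}\|\mu\|_p$, $\ \mu(x)\le2\mu(y)$ for $x,y\in A$, and $\nu(B)\ge2^{-\delta SL}$.
\item[(ii)] If an $s$-cube $I$ meets $A$, then $A\cap I$ meets exactly $R_s$ of the $(s+1)$-cubes, and its orthogonal projection to some subspace of dimension $k-k_s$ meets at most $2^{-(k_s-\delta)L}R_s$ of them.
\item[(iii)] If an $s$-cube $I$ meets $B$, then there is an affine $k_s$-plane such that the $(s+1)$-cubes meeting it cover $B\cap I$.
\end{itemize}
\end{quoted}

We shall discard a small set of bases. Fix $m\in\N$. Consider square matrices of size at most $m$ whose entries are polynomials of degree at most $n$ with coefficients in $\{0,\pm1,\pm2\}$. Let $\mathcal P_n$ be the set of those of their determinants which have a nonzero constant term. We call $q$ \emph{$m$-separated} if there is $C>0$ such that
\begin{equation}\label{sep}
|F(1/q)|\ge q^{-Cn}\quad\text{for all }F\in\mathcal P_n
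\end{equation}
holds for infinitely many $n$. The next lemma follows an argument of Hochman \cite{Hochman}.

\begin{lemma}\label{seplemma}
The set of $q\in[G,2)$ which are not $m$-separated has packing dimension zero.
\end{lemma}

\begin{proof}
Each $F\in\mathcal P_n$ satisfies $|F(0)|\ge1$, and $|F(z)|\le m!\,20^m$ for $|z|\le0.9$. By Jensen's formula $F$ has at most $k$ zeros $z_i$ in $|z|\le0.8$. Dividing them out and applying Harnack's inequality gives $|F(z)|\ge c\prod_i|z-z_i|$ for $|z|\le0.7$. Here $k$ and $c>0$ depend only on $m$. Also $\#\mathcal P_n\le m5^{m^2(n+1)}$. So the bases violating \eqref{sep} are covered by $km5^{m^2(n+1)}$ intervals of length $O(G^{-Cn/k})$. Those which violate it for every $n\ge n_0$ therefore form a set of upper box dimension at most $km^2\log5/(C\log G)$. Take the union over $n_0$, and then let $C\to\infty$.
\end{proof}

Now fix a subshift $X$, an integer $m$ and $q\in[G,2)$. Put $\lambda=1/q$, $\chi=\log q$, $\rho=2m$ and $\W_n=L_n(X)^m$. We apply $\Pi_q$, $\sigma$ and concatenation to $m$-tuples coordinatewise. For a linear subspace $W\subset\R^m$ define
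$$
N_n(W,r)=\max_{y\in\R^m}\#\{u\in\W_n:\operatorname{dist}(\Pi_q(u),y+W)\le r\}.
$$
Multiplying $r$ by a constant changes this number by a bounded factor. For $v\in\W_{n'}$ we have $|\Pi_q(v)|\le\rho(1-\lambda^{n'})$. Hence, for $u\in\W_n$ and any set $A$,
\begin{equation}\label{nest}
\operatorname{dist}(\Pi_q(uv),A)\le\rho\lambda^{n+n'}\quad\Longrightarrow\quad\operatorname{dist}(\Pi_q(u),A)\le\rho\lambda^n .
\end{equation}
It follows that $N_n(W,\rho\lambda^n)$ is submultiplicative in $n$, and we may define
$$
f(W)=\lim_{n\to\infty}\tfrac1n\log N_n(W,\rho\lambda^n)=\inf_n\tfrac1n\log N_n(W,\rho\lambda^n)\ge0 .
$$
The following proposition is a counting version, for subshifts, of the method of Corso and Shmerkin \cite{CS} for self-similar measures that are unsaturated on lines.

\begin{proposition}\label{fine}
Suppose that $f(W')<f(W)+\chi$ for every subspace $W'\supset W$ with $\dim W'=\dim W+1$. Then for every $C>1$
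$$
N_n(W,\lambda^{Cn})\ge2^{f(W)n-o(n)}\qquad(n\to\infty).
$$
\end{proposition}

\begin{proof}
We may assume that $k=m-\dim W\ge1$. Write $f=f(W)$ and $\alpha=f/\chi$. Suppose for a contradiction that for some $\xi>0$ and infinitely many $n$
\begin{equation}\label{contra}
N_n(W,\lambda^{Cn})\le2^{(f-\xi)n}.
\end{equation}

Each $W'$ as in the statement has $N_l(W',2\rho\lambda^l)<2^{(f+\chi)l}$ for some $l$. The left side bounds $N_l(W'',\rho\lambda^l)$ for all $W''$ near $W'$. Compactness and submultiplicativity therefore give $\gamma>0$ such that
\begin{equation}\label{tube}
N_l(W',\rho\lambda^l)\ll2^{(\alpha+1-\gamma)\chi l}\quad\text{uniformly in $l$ and }W'.
\end{equation}
Put $\kappa=\xi/(2C\chi)$. We choose $\delta>0$ small in terms of the preceding constants, put $p=(k+1)/\delta$, and then choose $L$ large. Implied constants will not depend on $L$ or $n$.

Identify $W^\perp$ with $\R^k$. Let $\varphi(u)$ be the projection of $\Pi_q(u)$ to $W^\perp$, multiplied by a constant in $(0,1)$ so small that $\varphi$ takes values in $(-\frac12,\frac12)^k$. Then $\varphi(uv)=\varphi(u)+\lambda^n\varphi(v)$ for $u\in\W_n$, and \eqref{nest} holds for $\varphi$. Let $\omega_n$ be the image under $\varphi$ of counting measure on $\W_n$.

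\emph{Step 1: a convolution that does not flatten.} For a measure $\omega$ let $Z(\omega,r)=\sum_Q\omega(Q)^p$, where $Q$ runs over the grid cubes of side $r$. Put $Z_n=Z(\omega_n,\lambda^n)$. For a grid cube $Q$ of side $\lambda^n$ with $\omega_n(Q)>0$, let $\nu_Q$ be the normalised restriction of $\omega_n$ to $Q$, rescaled to $[0,1)^k$. Every element of $\W_{n+n'}$ has the form $uv$ with $u\in\W_n$ and $v\in\W_{n'}$, and $\varphi(uv)$ is within $O(\lambda^n)$ of $\varphi(u)$. Thus
\begin{equation}\label{conv}
Z_{n+n'}\ll\sum_Q\omega_n(Q)^p\,Z(\nu_Q*\omega_{n'},\lambda^{n'}),\qquad Z(\nu_Q*\omega_{n'},\lambda^{n'})\ll Z_{n'},
\end{equation}
where the second bound follows from convexity. In particular $Z_{n+n'}\ll Z_nZ_{n'}$. So $Z_n=2^{\tau n+o(n)}$ for some $\tau$, and clearly $\tau\ge pf$.

Take a large $n$ satisfying \eqref{contra}. Put $S=\lceil C\chi n/L\rceil$, $n_s=\lceil sL/\chi\rceil$ and $n'=n_S$. The measure $\omega_n$ charges $O(2^{kn})$ cubes $Q$. Those with $\omega_n(Q)<2^{(f-\delta)n}$ therefore have $\sum\omega_n(Q)^p\ll2^{(\tau-1)n}$, and are negligible in \eqref{conv}. Hence some $Q$ satisfies
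$$
\omega_n(Q)\ge2^{(f-\delta)n},\qquad Z(\nu_Q*\omega_{n'},\lambda^{n'})\ge2^{-o(n)}Z_{n'} .
$$
Round $\omega_{n'}/\#\W_{n'}$ and $\nu_Q$ down to $2^{-SL}\mathbb Z^k$, and call the resulting measures $\mu$ and $\nu$. Since $\lambda^{n'}\asymp2^{-SL}$, we have $\|\mu*\nu\|_p\ge2^{-o(n)}\|\mu\|_p$. Apply Lemma \ref{D}, after a translation of $\mu$ which we suppress.

\emph{Step 2: consequences of (i) and (iii).} By \eqref{contra}, the atoms of $\nu$ have mass $O(2^{-(\xi-\delta)n})$. So (i) gives $\#B\ge2^{\kappa SL}$ if $\delta$ is small. By (iii), $B$ does not branch at a scale with $k_s=0$. Therefore
\begin{equation}\label{scales}
\#\{s:k_s\ge1\}\ge\kappa S/k .
\end{equation}
Let $t_s$ be the number of $u\in\W_{n_s}$ with $\operatorname{dist}(\varphi(u),A)\le\rho\lambda^{n_s}$. We have $\max\mu\gg2^{\alpha SL}/\#\W_{n'}$. Since $\#A\le2^{kSL}$, (i) gives
$$
2\min_A\mu\ge(\#A)^{-1/p}\,\|\mu|_A\|_p\ge2^{-2\delta SL}\max\mu .
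$$
Consequently
\begin{equation}\label{low}
t_S\ge\mu(A)\,\#\W_{n'}\gg\#A\cdot2^{(\alpha-2\delta)SL}.
\end{equation}

\emph{Step 3: an upper bound for $t_S$.} By \eqref{nest}, a word counted by $t_{s+1}$ extends a word $u$ counted by $t_s$. Once $u$ is fixed, only the points of $A$ in $O(1)$ of the $s$-cubes are relevant. They lie in $O(R_s)$ of the $(s+1)$-cubes. Since $n_{s+1}-n_s=L/\chi+O(1)$, the definition of $f$ gives
$$
t_{s+1}\ll t_sR_s2^{(\alpha+\delta)L}.
$$
If $k_s\ge1$, then by (ii) the same points lie within $O(2^{-(s+1)L})$ of $O(R_s2^{-(1-\delta)L})$ lines. In that case \eqref{tube} gives the better bound $t_{s+1}\ll t_sR_s2^{(\alpha+\delta-\gamma)L}$. Now $t_0\le1$ and $\prod_sR_s=\#A$. So for large $L$, \eqref{scales} yields
$$
t_S\le\#A\cdot2^{(\alpha+2\delta-\gamma\kappa/k)SL}.
$$
This contradicts \eqref{low} when $4\delta<\gamma\kappa/k$ and $n$ is large.
\end{proof}

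\section{Proof of Theorem \ref{general}}

Let $\one=(1,\dots,1)$. A tuple $c=(c_1,\dots,c_m)$ consists of $q$-expansions of a single number exactly when $\Pi_q(c)\in\R\one$. Linearising in $q$ leads to the plane spanned by $\one$ and $\partial_q\Pi_q(c)$. The diagonal tuples show that $f(\R\one)\ge h(X)$. The main step is to prove that, for large $m$, the whole plane contributes hardly more than the diagonal.

\begin{proposition}\label{plane}
Let $X$ be a subshift of entropy $h$ and let $\eps>0$. There is $m\ge2$ with the following property. Suppose that $q\in[G,2)$ is $m$-separated, that $\log q\ge h+\eps$, and that $\theta\in\R^m$ has pairwise distinct coordinates. Then $P=\operatorname{span}(\one,\theta)$ satisfies $f(P)\le h+\eps$.
\end{proposition}

\begin{proof}
Choose $\ell\in\N$ with $h_\ell:=\frac1\ell\log\#L_\ell(X)\le h+\eps/2$. Put
$$
R=\lceil6/\eps\rceil,\qquad d_0=\lfloor1+2/\eps\rfloor,\qquad m=2\cdot3^{d_0^2R\ell}.
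$$
Among the subspaces $W\supset P$ with $f(W)\ge f(P)+(\dim W-2)\chi$, choose one of maximal dimension, say $d+1$. We shall prove that
\begin{equation}\label{goal}
f(W)\le dh_\ell+3/R .
\end{equation}
Since $d\ge1$ and $h_\ell\le\chi$, this gives $f(P)\le h_\ell+3/R\le h+\eps$, as required.

By maximality, Proposition \ref{fine} applies to $W$. Let $n\to\infty$ through the integers for which \eqref{sep} holds, with $C$ as there. We obtain sets $\mathcal F\subset\W_n$ with $\#\mathcal F\ge2^{f(W)n-o(n)}$ whose images under $\Pi_q$ lie within $\lambda^{(C+2)n}$ of a translate of $W$. View $u\in\mathcal F$ as a matrix $(u_{ij})$ with rows $u_1,\dots,u_m$. Let $\Delta$ be the set of polynomial vectors $e=(e_1,\dots,e_m)$ of the form
$$
e_i(z)=\sum_{j=1}^n(u_{ij}-u'_{ij})z^j,\qquad u,u'\in\mathcal F.
$$
Then
\begin{equation}\label{close}
\operatorname{dist}(\lambda^{-v}e(\lambda),W)\le2\lambda^{(C+1)n}\qquad(e\in\Delta,\ 0\le v\le n).
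\end{equation}

\emph{Step 1: linear relations on $W$ determine digits.} Consider the linear forms $y_i$ and $y_i-y_{i'}$ on $\R^m$. For large $n$ the following holds.
\begin{itemize}
\item[$(*)$] Suppose that, on $W$, one of these forms is a linear combination of some others. If the others send $e\in\Delta$ to the zero polynomial, then so does the first.
\end{itemize}
Otherwise we could divide the resulting polynomial by a power of $z$ to get $F\in\mathcal P_n$. By \eqref{close} we would have $F(\lambda)=O(\lambda^{(C+1)n})$, contrary to \eqref{sep}.

By $(*)$, an element of $\mathcal F$ is determined by $d+1$ suitable rows. Hence $(d-1)(h+\eps)\le f(W)\le(d+1)h$, and so $d\le d_0$.

\emph{Step 2: first disagreements.} Let $I\subset\{1,\dots,m\}$ with $\#I\ge2$. Let $r(I)$ be the rank on $W$ of the forms $y_i-y_{i'}$ with $i,i'\in I$. As $\one,\theta\in W$, we have $1\le r(I)\le d$. For $e\in\Delta$, let $v_I(e)$ be the least $j$ such that the coefficients of $z^j$ in the polynomials $e_i$, $i\in I$, are not all equal. Put $v_I(e)=\infty$ if there is no such $j$. When $v_I(e)$ is finite, call this vector of coefficients in $\{-1,0,1\}^I$ the \emph{leading vector} of $e$. Let $M_I\subset\R^I$ be spanned by $\one$ and all leading vectors. We claim that
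\begin{equation}\label{rank}
\dim M_I\le r(I)+1 .
\end{equation}
Suppose not, and write $r=r(I)$. Then there are $e^1,\dots,e^{r+1}\in\Delta$ and $i_0,\dots,i_{r+1}\in I$ such that the determinant $F$ of the matrix
$$
\Big(z^{-v_I(e^s)}\big(e^s_{i_t}(z)-e^s_{i_0}(z)\big)\Big)_{1\le s,t\le r+1}
$$
has $F(0)\ne0$. Thus $F\in\mathcal P_n$. At $z=\lambda$ the rows of this matrix are bounded. By \eqref{close} they lie within $O(\lambda^{(C+1)n})$ of the image of $W$ under $y\mapsto(y_{i_t}-y_{i_0})_t$, which has dimension at most $r$. So $F(\lambda)=O(\lambda^{(C+1)n})$, contrary to \eqref{sep}. This proves \eqref{rank}, which has two consequences.
\begin{itemize}
\item[(a)] There is $I'\subset I$ with $\#I'\ge3^{-d_0}\#I$ and $v_{I'}(e)\ge v_I(e)+1$ for all $e\in\Delta$.
\item[(b)] For each $i_0\in I$ there is $K\subset I$ with $i_0\in K$, $\#K\le r(I)+1$ and $v_K(e)=v_I(e)$ for all $e\in\Delta$.
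\end{itemize}
For (a), note that $M_I$ is spanned by $\one$ and at most $d_0$ leading vectors, and take their largest common level set. For (b), extend the coordinate $y_{i_0}$ to a basis of the dual of $M_I$ consisting of coordinates. An element of $M_I$ that is constant on these coordinates is a multiple of $\one$.

\emph{Step 3: a chain of delays.} Iterating (a), we get sets $\{1,\dots,m\}=I_0\supset I_1\supset\dots\supset I_{d_0R\ell}$, each with at least two elements. The ranks $r(I_g)$ do not increase and lie in $\{1,\dots,d_0\}$. So there is $g$ with $r(I_g)=r(I_{g+R\ell})=:r$. Put $I=I_g$ and fix $i_0\in I_{g+R\ell}$. For $1\le s\le R$, let $K_s$ be given by (b) for $I_{g+s\ell}$ and $i_0$.

Let $u$ be uniformly distributed on $\mathcal F$. With digitwise subtraction, put
$$
u_I=(u_i)_{i\in I},\qquad V=(u_i-u_{i_0})_{i\in I},\qquad V_s=(u_i-u_{i_0})_{i\in K_s}.
$$
By (b), $(*)$ and the equality of ranks, each $V_s$ determines $V$. So their Shannon entropies satisfy $H(V_s)=H(V)$. By (a) and (b), for $s'>s$ and $j\ge0$, the first $j$ columns of $V_s$ determine the first $j+\ell$ columns of $V_{s'}$.

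Cut $\{1,\dots,n\}$ into consecutive blocks $b$ of length $\ell$, the last possibly shorter. Denote restriction to a block by $[b]$, and restriction to all earlier blocks by $[<b]$. The chain rule gives
$$
H(V_1[b],\dots,V_R[b])=\sum_{s=1}^RH\big(V_s[b]\,\big|\,V_{s+1}[b],\dots,V_R[b]\big)\ge\sum_{s=1}^RH\big(V_s[b]\,\big|\,V_s[<b]\big).
$$
Summing over $b$, we obtain
\begin{equation}\label{delay}
\sum_bH(V_1[b],\dots,V_R[b])\ge R\,H(V).
\end{equation}

\emph{Step 4: the common digits.} Define $\zeta\in\{0,1,*\}^n$ as follows: $\zeta_j$ is the common value of the digits $u_{ij}$, $i\in I$, if they agree, and $\zeta_j=*$ otherwise. Let $\eta\in\{0,1\}^n$ record the positions of the stars. Then $\eta$ is a function of $V$. Because the digits are $0$ and $1$, a nonconstant column is determined by its differences. Hence $(V,\zeta)$ determines $u_I$, and
\begin{equation}\label{beta}
H(u_I)\le H(V)+H(\zeta\,|\,\eta)\le H(V)+\beta,\qquad\beta:=\sum_bH(\zeta[b]\,|\,\eta[b]).
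\end{equation}
For each $i\in I$, the pair $(u_i[b],\eta[b])$ determines $\zeta[b]$, which in turn determines $\eta[b]$. Therefore
$$
\ell h_\ell\ge H(u_i[b]\,|\,\eta[b])=H(\zeta[b]\,|\,\eta[b])+H(u_i[b]\,|\,\zeta[b]).
$$
With $\Lambda=\lceil n/\ell\rceil\ell h_\ell$, this gives $0\le\sum_bH(u_i[b]\,|\,\zeta[b])\le\Lambda-\beta$. The arrays $V_1,\dots,V_R$ involve at most $Rr+1$ rows of $u_I$. Conditioning on $\zeta[b]$ in \eqref{delay}, we get
$$
R\,H(V)\le n\log3+(Rr+1)(\Lambda-\beta).
$$
Since $r\ge1$, the term $-\beta$ here cancels the term $\beta$ in \eqref{beta}, and so $H(u_I)\le r\Lambda+(\Lambda+n\log3)/R$.

Finally, the forms $y_i$, $i\in I$, have rank $r+1$ on $W$. By $(*)$, $u$ is determined by $u_I$ and $d-r$ further rows, each of entropy at most $\Lambda$. Thus
$$
\log\#\mathcal F=H(u)\le d\Lambda+(\Lambda+n\log3)/R .
$$
Dividing by $n$ and letting $n\to\infty$ proves \eqref{goal}.
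\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.} Write $h=h(X)$, and take $m$ from Proposition \ref{plane} with $\eps/2$ in place of $\eps$. We may assume that $\log a\ge h+\eps$, as the bound is otherwise trivial. For $j_0\ge0$, let $\Gamma$ be the set of pairs $(q,c)$ such that $q\in[a,2)$ and $c$ is an $m$-tuple of distinct sequences in $\sigma^{-j_0}X$ with $\Pi_q(c)\in\R\one$.

Fix $(q_0,c^0)\in\Gamma$ with $q_0$ $m$-separated. We shall find a neighbourhood $\mathcal N$ of this point in $\Gamma$ whose projection to the $q$-axis has upper box dimension at most $(h+\eps)/\log a$. For each $j_0$, countably many such neighbourhoods cover the points of $\Gamma$ with an $m$-separated base. So the theorem will follow from Lemma \ref{seplemma}.

By Lemma \ref{B}, the vector $\theta=\partial_q\Pi_q(c^0)|_{q=q_0}$ has pairwise distinct coordinates. Let $P=\operatorname{span}(\one,\theta)$. By Proposition \ref{plane} we can fix $n$ with
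$$
N_n(P,3\rho q_0^{-n})\le2^{(h+\eps)n}.
$$
Let $(q,c),(q',c')\in\mathcal N$, and suppose that $c$ and $c'$ agree in their first $j\ge j_0$ columns. We have $\Pi_q(c')-\Pi_{q'}(c')=(q-q')(\theta+\xi)$, where $|\xi|$ is uniformly small if $\mathcal N$ is small. Therefore
$$
q^{-j}\big(\Pi_q(\sigma^jc)-\Pi_q(\sigma^jc')\big)+(q-q')(\theta+\xi)=\Pi_q(c)-\Pi_{q'}(c')\in\R\one .
$$
Since $\theta\notin\R\one$, there is a constant $K$, independent of $j$ and of the small neighbourhood $\mathcal N$, such that
\begin{equation}\label{lin}
|q-q'|\le Kq^{-j},\qquad\operatorname{dist}\big(\Pi_q(\sigma^jc)-\Pi_q(\sigma^jc'),P\big)\le K|\xi| .
\end{equation}
Let $u,u'\in\W_n$ be the next $n$ columns of $c,c'$. If $\mathcal N$ is small enough, then
$$
\operatorname{dist}\big(\Pi_{q_0}(u)-\Pi_{q_0}(u'),P\big)\le2\rho q_0^{-n}+K|\xi|+O(|q-q_0|)\le3\rho q_0^{-n}.
$$
So within $\mathcal N$ a prefix of length $j\ge j_0$ has at most $2^{(h+\eps)n}$ extensions of length $j+n$. There are thus $O(2^{(h+\eps)j})$ prefixes of length $j$. By \eqref{lin}, each of them confines $q$ to an interval of length $O(a^{-j})$. This gives the required bound on the box dimension. \hfill$\Box$

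\section{Proof of Theorem \ref{main}}

We begin with the upper bound.

\begin{theorem}\label{upper}
Every interval $J\subset(1,2)$ satisfies $\lim_{m\to\infty}\dim_P(\B_{\ge m}\cap J)\le D(J)$.
\end{theorem}

\begin{proof}
The isolated points of a countable compact set are dense in it. So if $m\le\#\Sigma_q(x)\le\aleph_0$, then $\Sigma_q(x)$ has at least $m$ isolated points. Each of them has a tail which is a unique expansion. Hence $\B_{\ge m}\cap[a,b]\subset E_m(X_b)$ whenever $G\le a\le b<2$, and Theorem \ref{general} gives
$$
\lim_{m\to\infty}\dim_P(\B_{\ge m}\cap[a,b])\le h(b)/\log a .
$$
If $\sup J<2$, cut $\overline J\cap[G,2)$ into finitely many short intervals and use Lemma \ref{A}. If $\sup J=2$, then $D(J)=1$ and there is nothing to prove.
\end{proof}

For the lower bound we need some notation. Let $\bar c=(1-c_j)$ be the reflection of a sequence $c$, so that $\Pi_q(c)+\Pi_q(\bar c)=\frac1{q-1}$. Let $\psi(c)\in[\frac32,2]$ be the unique $q$ with $\max\{\Pi_q(c),\Pi_q(\bar c)\}=1$. The function $\psi$ is continuous. The inequality $T(T-1)^2>1$ shows that
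\begin{equation}\label{alt}
\psi(c)<T\quad\text{if $c$ begins with $01$ or $10$.}
\end{equation}
As in \cite{Sidorov}, the digit $c_j$ is \emph{forced} in base $q$ if no other $q$-expansion of $\Pi_q(c)$ first differs from $c$ at position $j$. A digit $c_j=0$ is forced if and only if $\Pi_q(\sigma^jc)<1$, and a digit $c_j=1$ is forced if and only if $\Pi_q(\sigma^j\bar c)<1$. In particular $c_j$ is forced if $\psi(\sigma^jc)<q$.

Put $Y(p)=\{c:\psi(\sigma^jc)\le p\text{ for all }j\ge0\}$. By induction on $j$, once both digits have appeared in a unique $p$-expansion, its tail lies in $Y(p)$. So $h(Y(p))\ge h(p)$ for $p>q_{KL}$. If $p<p'$, then by uniform continuity of $\psi$ there is a subshift of finite type between $Y(p)$ and $Y(p')$. Passing to a component of maximal entropy, we see that for $q_{KL}<p<p'<2$
\begin{equation}\label{sft}
Y(p')\text{ contains an irreducible subshift of finite type of entropy at least }h(Y(p)).
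\end{equation}

Call a sequence \emph{$p$-good} if it equals $1^ky$ with $k\ge0$ and $y\in Y(p)$. For $q>p$, such a sequence is a unique $q$-expansion. Moreover $\Pi_q\le p/q$ on $Y(p)$. So if two $p$-good sequences $c,c'$ first differ at position $i$, with $c_i=1$, then
\begin{equation}\label{gap}
\Pi_q(c)-\Pi_q(c')\ge(1-p/q)\,q^{-i}.
\end{equation}

The next lemma produces every cardinality from one equation in $q$. It combines the ladder-shaped branching used in \cite{Sidorov,Baker,ZWLB} with digitwise addition, in the spirit of \cite{EJ}.

\begin{lemma}\label{ladder}
Let $1<p<q_1<q_2<2$. Let $v$ be a word, $\mathcal D$ a nonempty set of words of length $n$, $w$ a word of length $n$ beginning with $1$, and $e\in\{-1,0,1\}^n$. For $j\ge0$ write $a^{(j)}=a+0^{jn}e0^\infty$, with digitwise addition. Suppose that for every $a\in v\mathcal D^\N$ there is $q=q(a)\in[q_1,q_2]$ such that
\begin{itemize}
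\item[(i)] $a$ and all $a^{(j)}$ are $p$-good sequences of zeros and ones;
\item[(ii)] $\Pi_q(0a)=\Pi_q(w^\infty)$ and $\Pi_q(a^{(0)})<1$;
\item[(iii)] the last $n-1$ digits of $w$ are forced in $w0a$ and in every $w0a^{(j)}$.
\end{itemize}
Then $\dim_H(\B_\infty\cap[q_1,q_2])\ge\log\#\mathcal D/(n\log q_2)$.
\end{lemma}

\begin{proof}
Put $x=\Pi_q(0a)$ and $x_j=\Pi_q(0a^{(j)})=x+q^{-jn}(x_0-x)$. By (ii), $\Pi_q(w0a)=x$ and $\Pi_q(w0a^{(j)})=x_{j+1}$. Sorting expansions by their first digit, we get from (i)--(iii)
$$
\Sigma_q(x_0)=\{0a^{(0)}\},\qquad\Sigma_q(x_{j+1})=\{0a^{(j+1)}\}\cup w\Sigma_q(x_j),\qquad\Sigma_q(x)=\{0a\}\cup w\Sigma_q(x).
$$
So $x_j$ has exactly $j+1$ expansions, and $\Sigma_q(x)=\{w^j0a:j\ge0\}\cup\{w^\infty\}$. Thus $q(a)\in\B_\infty$.

The functions $q\mapsto\Pi_q(0a)-\Pi_q(w^\infty)$ are uniformly Lipschitz on $[q_1,q_2]$. If $a$ and $a'$ first differ at position $i$, then \eqref{gap} therefore gives $|q(a)-q(a')|\gg q_2^{-i}$. Now apply the mass distribution principle to the image of the uniform product measure on $\mathcal D^\N$.
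\end{proof}

\begin{theorem}\label{lowerone}
If $J=(1,t)$ with $1<t\le2$, then $\dim_H(\B_\infty\cap J)\ge D(J)$.
\end{theorem}

\begin{proof}
We may assume that $t>q_{KL}$. Let $q_{KL}<p_1<p_2<t$ and let $\eps>0$ be small. By \eqref{sft} there is an irreducible subshift of finite type $Y_0\subset Y(p_2)$ with $h(Y_0)\ge h(p_1)>0$.

Let $q^*=\max_{Y_0}\psi$. If two sequences in $Y(q^*)$ had the same value in base $q^*$, then the one with digit $1$ at the first difference would end with $0^\infty$. This is impossible, since $\psi(0^\infty)=2$. Hence $\psi=q^*$ at no more than two points of $Y_0$.

Present $Y_0$ by its irreducible graph of words of a fixed length. Take the words read along the loops of length $N$ at one vertex. Discard those which occur in the first $2N$ digits of a point of $Y_0$ where $\psi=q^*$; there are at most $2(N+1)$ of them. For a suitable large $N$, the remaining set $\mathcal C$ has $\#\mathcal C\ge2^{(h(p_1)-\eps)N}\ge2$. On the compact set $Y_1=\bigcup_{j\ge0}\sigma^j\mathcal C^\N$ we have $\max_{Y_1}\psi<q^*$.

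Fix $g_0\in\mathcal C$. By irreducibility there is a sequence $a^0=vg_0^\infty\in Y_0$ with $\psi(a^0)>\max_{Y_1}\psi$. Replace $a^0$ by the last of its tails at which $\psi$ is maximal, and reflect everything if necessary. Then $q_0=\psi(a^0)\le p_2$ satisfies $\Pi_{q_0}(a^0)=1$. Also there is $p<q_0$ which exceeds both $\max_{Y_1}\psi$ and $\sup_{j\ge1}\psi(\sigma^ja^0)$. In particular $a^0$ begins with $1$. Choose $q_1,q_2$ with $p<q_1<q_0<q_2<\min\{t,p_2+\eps\}$. After appending enough copies of $g_0$ to $v$, every $a$ in the compact set $v\mathcal C^\N$ is $p$-good and satisfies
\begin{equation}\label{sign}
\Pi_{q_2}(a)<1<\Pi_{q_1}(a).
\end{equation}

Choose $g,g'\in\mathcal C$ with $g'$ lexicographically smaller than $g$. Let $n$ be a large multiple of $N$. We apply Lemma \ref{ladder} with
$$
w=10^{n-1},\qquad\mathcal D=g\,\mathcal C^{n/N-1},\qquad e=0^{|v|}(g'-g)0^{n-|v|-N}.
$$
The sequence $a^{(j)}$ is obtained from $a$ by replacing one block $g$ with $g'$, so (i) holds. The equation in (ii) reads $\Pi_q(a)=(1-q^{-n})^{-1}$. By \eqref{sign} it has a root in $[q_1,q_2]$ for every $a$, once $n$ is large. By \eqref{gap}, $\Pi_q(a)-\Pi_q(a^{(0)})$ has a positive lower bound independent of $n$. So $\Pi_q(a^{(0)})<1$ for large $n$. Finally $\Pi_q(0a^{(j)})\le\Pi_q(0a)<1$, which gives (iii). Hence
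$$
\dim_H(\B_\infty\cap J)\ge\Big(1-\frac Nn\Big)\frac{h(p_1)-\eps}{\log(p_2+\eps)}.
$$
Let $n\to\infty$, $\eps\to0$ and $p_2\to p_1$, and take the supremum over $p_1$.
\end{proof}

Let $Y_*$ be the set of sequences containing neither $000$ nor $111$. It is an irreducible subshift of finite type of entropy $\log G>\frac12$. Splitting a sequence into blocks $0$, $10$ and $110$ shows that $\Pi_T\le1$ on $Y_*$. Thus $Y_*\subset Y(T)$.

\begin{lemma}\label{mixing}
Let $q_0\in(T,2)$ and $\eps>0$. There are $p\in(T,q_0)$ and a mixing subshift of finite type $Y$ with $Y_*\subset Y\subset Y(p)$ and $h(Y)>h(q_0)-\eps$.
\end{lemma}

\begin{proof}
Choose $T<p_1<p_2<p<q_0$ with $h(p_1)>h(q_0)-\eps$. By \eqref{sft} there is an irreducible subshift of finite type $Y_0\subset Y(p_2)$ with $h(Y_0)\ge\max\{h(p_1),\log G\}$. Let $Y'$ be a subshift of finite type between $Y(p_2)$ and $Y(p)$. Let $Y$ be its irreducible component containing $Y_*$. This has points of periods $2$ and $3$, so it is mixing. It remains to show that $Y_0\subset Y$.

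If $y\in Y_0$ begins with $01$, then $(01)^jy\in Y(p_2)$ for all $j$, by \eqref{alt}. So within $Y'$ one can pass from $Y$ to $Y_0$.

For the converse, call a word $u$ special if $u0$ and $u1$ are both words of $Y_0$. There are arbitrarily long special words with a special one-letter extension. Otherwise $\#L_{n+2}(Y_0)\le2\#L_n(Y_0)$ for large $n$, contradicting $h(Y_0)>\frac12$. By symmetry, suppose that $u$ and $u0$ are special. Take $u00y,\,u1y'\in Y_0$. Then
$$
\Pi_{p_2}(00y)\le p_2^{-2}\le\Pi_{p_2}((01)^\infty)\le p_2^{-1}\le\Pi_{p_2}(1y').
$$
The condition $\psi(c)\le p_2$ says that $\Pi_{p_2}(c)$ lies in a fixed interval. Comparing tails, we get $u(01)^\infty\in Y(p_2)$. As $u$ is arbitrarily long, one can also pass from $Y_0$ to $Y$.
\end{proof}

\begin{theorem}\label{lowertwo}
If $J$ is a nondegenerate subinterval of $[T,2)$, then $\dim_H(\B_\infty\cap J)\ge D(J)$.
\end{theorem}

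\begin{proof}
By Lemma \ref{A}, it suffices to prove the lower bound $h(q_0)/\log q_0$ for every interior point $q_0$ of $J$ with $1\notin U_{q_0}$. Fix $\eps>0$ and take $p$ and $Y$ from Lemma \ref{mixing}.

Let $a^0,b^0$ be given by Lemma \ref{C} for $q_0$. Since $1\notin U_{q_0}$, we have $b^0\ne0^\infty$ and, by reflection, $a^0\ne1^\infty$. As $\Pi_{q_0}(a^0)\ge1$, the sequence $a^0$ begins with $1$ and does not lie in $Y_*$. So $a^0=1^ky^0$, where $k\ge3$ and $y^0\in Y_*$ begins with $0$. Symmetrically, $b^0=0^ly^1$ with $y^1\in Y_*$. By Lemma \ref{B}, the function $\Pi_q(0a^0)-\Pi_q(1b^0)$ has a simple zero at $q_0$. Choose $q_1,q_2\in J$ with $p<q_1<q_0<q_2<q_0+\eps$ at which it has opposite signs.

One of $k-1$ and $k-2$ is not congruent to $1$ modulo $3$; call it $k'$. Let $E=\{k',k'-3,k'-6,\dots\}\cap\N$. Changing the digits of $a^0$ at the positions in $E$ from $1$ to $0$ gives a sequence in $Y_*$ which still begins with $1$.

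Let $K$ be large compared with $k$, $l$ and the memory of $Y$. Let $M$ be a subword of $(011)^\infty$ of length $2K$ in which the positions $K+i$, $i\in E$, are last letters of blocks $011$. Changing these letters to $0$ creates neither $000$ nor $111$. Since $Y$ is mixing, for all large $n$ we can make the following choices.
\begin{itemize}
\item The word $v$ is $1^k$ followed by a word of $Y$. It has length $n+K$, agrees with $a^0$ in the first $K$ digits, and ends with $M$.
\item The set $\mathcal D$ consists of the words $u$ of length $n$ which end with $M$ and for which $Mu$ is a word of $Y$. By the Perron--Frobenius theorem, $\#\mathcal D\ge2^{(h(q_0)-\eps)n}$.
\item The word $w=10^ly$ has length $n$ and agrees with $1b^0$ in the first $K$ digits. Here $y$ is a word of $Y$ ending with $(01)^K$.
\item The word $e$ equals $-1$ on $E$ and $0$ elsewhere.
\end{itemize}

We check the hypotheses of Lemma \ref{ladder}. Let $a\in v\mathcal D^\N$. Then $\sigma^ka\in Y$. For $j\ge1$, passing to $a^{(j)}$ changes one copy of $M$ into another word of $Y_*$, and the changes are far from its ends. So $\sigma^ka^{(j)}\in Y$. Likewise $a^{(0)}\in Y$, because its first $K$ digits form a word of $Y_*$. This proves (i) and the inequality in (ii). For large $K$, the function $\Pi_q(0a)-\Pi_q(w^\infty)$ still has opposite signs at $q_1$ and $q_2$. This gives the root required in (ii).

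For (iii), let $c$ be $0a$ or $0a^{(j)}$. It begins with $01$. For $0\le i\le|y|$, the sequence $\sigma^i(yc)$ therefore begins with $01$, with $10$, or with a word of $Y$ of length $2K$. By \eqref{alt} and uniform continuity, $\psi(\sigma^i(yc))<q_1$ if $K$ is large. So the digits of $y$ are forced in $wc$. The $l$ zeros before them are forced as well, since $\Pi_q(yc)<1$.

Lemma \ref{ladder} now gives $\dim_H(\B_\infty\cap J)\ge(h(q_0)-\eps)/\log(q_0+\eps)$. Let $\eps\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} For every $m\in\N$, both $\B_m$ and $\B_{\aleph_0}$ contain $\B_\infty$ and are contained in $\B_{\ge m}$. Since $\dim_H\le\dim_P$, the result follows from Theorems \ref{upper}, \ref{lowerone} and \ref{lowertwo}. \hfill$\Box$

\end{document}
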